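\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[onehalfspacing]{setspace}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Report}{\mathcal{R}}
\DeclareMathOperator*{\argmax}{arg\,max}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\title{Counting coarse narratives: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the main theorem of Bauch and Foerster on cheap talk about narratives: equilibria pool models into intervals, and every number of induced actions up to a maximum occurs in some equilibrium. We keep the sender fully optimal and allow the receiver to act too low (\emph{``subequilibria''}). One round of best replies turns a subequilibrium into another one with any prescribed number of actions not exceeding the original number. A maximal subequilibrium of each size then yields an equilibrium of that size. The proof is self-contained and covers all ambiguity rules, as well as models with equal bliss points.
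\end{abstract}

{\footnotesize{\it Keywords:} Narratives, cheap talk, ambiguity rules, partition equilibria, extremal argument}

\section{Introduction}

Decision makers often have the same data as their advisers and still depend on them to learn what the data mean. Think of an epidemiologist who briefs a health minister on published test results. She knows which results reflect the spread of a disease and which are noise, but she favors tighter measures than he does. Since the minister is aware of this, she may be able to convey her interpretation, or \emph{narrative}, only coarsely. How many different policies can her advice lead to?

\citet[henceforth B\&F]{BF} study this question in a cheap-talk game with finitely many narratives, an upwardly biased sender (she), and a receiver (he) who handles residual uncertainty by a general ambiguity rule. Their Theorem~1 says that equilibria pool narratives into intervals and that an equilibrium with exactly $n$ actions exists if and only if $1\le n\le N$, for some $N$. The difficulty is to exclude gaps in this range. B\&F descend from $n+1$ actions to $n$ by merging the two highest intervals and then repairing the sender's incentives with an algorithm. They have to show that a profitable deviation can always be found at the bottom of an interval and toward the adjacent one, that no upward deviation appears, that the intervals stay non-empty and their actions distinct, and that the algorithm stops.

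This note proves the same theorem by relaxing the other player's optimality. In a \emph{subequilibrium}, the sender always obtains her favorite among the actions on offer, while each action is allowed to lie below the receiver's best reply. Our key lemma says that if we raise the actions to the receiver's best replies, keep the lowest $n$ of them, and let the sender choose again, we obtain another subequilibrium. The theorem follows by using this lemma twice: once to find a subequilibrium with $n$ actions, and once on a maximal one.

Three things are gained. First, the sender is optimal by construction, so her cells are automatically intervals and there is no deviation to locate or repair. Second, removing actions and restoring equilibrium are the same step, so there is no separate merger and no induction on $n$. Third, we never rank the models within a cell, so equal bliss points need no attention.

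\bigskip\noindent
{\bfseries Related literature. }%
The game, the notion of an ambiguity rule, and the theorem are due to B\&F, who build on the view of narratives as likelihood functions in \citet{SS}. Theirs is the only earlier proof of the theorem that we know of. We owe to it the idea of removing actions at the top, and the observation that the receiver's actions rise when models move to lower cells. Our contribution is the subequilibrium formulation and the resulting shorter argument.

The theorem is a discrete counterpart of the characterization in \citet{CS}. For finitely many types and a Bayesian receiver, \citet{Frug} shows that the receiver's best equilibrium is partitional under concavity and upward bias. \citet{SF} start from the finest partition and let one type at a time improve her payoff. Their process converges to an incentive-compatible partition with the largest possible number of cells.\footnote{Our account of this article rests on its abstract.} That result identifies the top of the range, whereas our concern is with every number below it.

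Monotone best replies are a familiar tool in cheap talk. \citet{Gordon} treats equilibria of the continuous model as fixed points of a monotone map, and \citet{GKLOS} use best-response dynamics to select among equilibria. Obtaining a solution from a largest subsolution is also a classical device, found for instance in the proof of the fixed-point theorem of \citet{Tarski}. We borrow these ideas but invoke no result from any of the papers above.

Section~\ref{sec:model} sets up the game. Section~\ref{sec:analysis} states the theorem and the two lemmas behind it. Section~\ref{sec:conclusion} discusses which assumptions are needed. The appendix contains all proofs.

\section{Model and notation}\label{sec:model}

We work in the game of B\&F. A state $\theta\in[0,1]$ is drawn from a common prior and generates a public history $h$. A \emph{model} or \emph{narrative} is a likelihood function linking $\theta$ to $h$. The set $M$ of models is finite and non-empty, and each model gives $h$ positive probability. Only the sender knows the true model. She sends a report from a set $\Report$ with $\#\Report\ge\#M$, after which the receiver takes an action in $\R$. We fix $h$ and the sender's bias $b>0$ throughout and suppress them where possible.

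\subsection{Payoffs}

Action $y$ gives the sender $u_S(y,\theta,b)$ and the receiver $u_S(y,\theta,0)$. Let $U_{m,h}(y,b):=\E[u_S(y,\theta,b)\mid m,h]$ and write $V_m(y):=U_{m,h}(y,b)$. The receiver's \emph{bliss point} $x_m$ is the unique maximizer of $U_{m,h}(\cdot,0)$. We use two properties of B\&F's payoffs.

\begin{assumption}[Concavity and upward bias]\label{ass:bias}
Each $V_m$ is strictly concave, and its maximizer $s_m$ satisfies $s_m>x_m$.\footnote{B\&F obtain this from a smooth $u_S$ that is strictly concave in $y$ and satisfies $\partial^2u_S/\partial y\,\partial b>0$. Indeed, the derivative of $U_{m,h}(\cdot,0)$ vanishes at $x_m$, so that of $V_m$ is positive there.}
\end{assumption}

\begin{assumption}[Strict single crossing]\label{ass:sc}
If $x_m<x_{m'}$, $y<z$, and $V_m(z)\ge V_m(y)$, then $V_{m'}(z)>V_{m'}(y)$.
\end{assumption}

Since $V_m$ is strictly increasing up to $s_m$, Assumption~\ref{ass:bias} gives
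\begin{equation}\label{eq:bias}
y<z\ \text{ and }\ V_m(y)\ge V_m(z)\quad\Longrightarrow\quad x_m<s_m<z.
\end{equation}

\subsection{Ambiguity rules}

A receiver who knows only that the true model lies in a non-empty set $S\subseteq M$ maximizes an objective $U_{S,h}$.

\begin{definition}[Ambiguity rule]
The objectives $U_{S,h}$ form an \emph{ambiguity rule} if each has a unique maximizer $a(S)$ and
\begin{enumerate}[(i)]
\item $U_{\{m\},h}=U_{m,h}(\cdot,0)$, so that $a(\{m\})=x_m$;
\item (\emph{hedging}) $a(S\cup T)$ lies weakly between $a(S)$ and $a(T)$ whenever $S$ and $T$ are disjoint and non-empty.
\end{enumerate}
\end{definition}

B\&F's examples are the maximum likelihood rule, the max-min rule, and the smooth rule, which includes Bayesian updating. Applying hedging repeatedly shows that, for any partition of $S$ into non-empty sets $S_1,\dots,S_\ell$,
\begin{equation}\label{eq:hedge}
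\min_j a(S_j)\le a(S)\le\max_j a(S_j).
\end{equation}

\subsection{Equilibrium concept}

Strategies are maps $\sigma\colon M\to\Report$ and $\rho\colon\Report\to\R$. The receiver answers unused reports with an action that he also takes on path. The pair $(\sigma,\rho)$ is an \emph{equilibrium} if
\begin{enumerate}[(i)]
\item $\sigma(m)\in\argmax_r V_m(\rho(r))$ for every $m\in M$, and
\item $\rho(r)=a(\sigma^{-1}(r))$ for every $r\in\sigma(M)$.
\end{enumerate}
It is an \emph{$n$-step equilibrium} if its \emph{outcome} $\rho\circ\sigma$ takes exactly $n$ values. It is \emph{reduced} if models that induce the same action send the same report. A partition $\{M_1,\dots,M_n\}$ of $M$ into non-empty cells is \emph{consecutive} if $x_m\le x_{m'}$ whenever $m\in M_i$, $m'\in M_j$, and $i<j$. Its cells are then intervals in the order of bliss points.

\subsection{Running example}\label{sec:example}

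We illustrate the argument with B\&F's beta-binomial example. The prevalence $\theta$ of a disease is uniform on $[0,1]$, and three conditionally independent tests have returned $h=(1,0,1)$. A model $m\subseteq\{1,2,3\}$ lists the informative tests. These are positive with probability $\theta$, the others with probability $1/2$. Let $u_S(y,\theta,b)=-(\theta+b-y)^2$ and $b=1/30$, so that $x_m=\E[\theta\mid m,h]$ and $s_m=x_m+1/30$.
\begin{center}
\begin{tabular}{c|cccccc}
$m$ & $\{2\}$ & $\emptyset$ & $\{1,2\},\{2,3\}$ & $\{1,2,3\}$ & $\{1\},\{3\}$ & $\{1,3\}$\\ \hline
$x_m$ & $1/3$ & $1/2$ & $1/2$ & $3/5$ & $2/3$ & $3/4$\\
$\Pr(h\mid m)$ & $1/8$ & $1/8$ & $1/12$ & $1/12$ & $1/8$ & $1/6$
\end{tabular}
\end{center}
The receiver follows the maximum likelihood rule: $a(S)$ is the bliss point of the model in $S$ with the largest $\Pr(h\mid m)$. Ties are broken by a fixed order that puts $\emptyset$ ahead of $\{2\}$. As distinct bliss points are at least $2b$ apart, revealing $x_m$ is a $5$-step equilibrium.

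\section{Equilibrium analysis}\label{sec:analysis}

We first introduce subequilibria and show that they have the interval structure. We then state the theorem and explain how a single lemma produces equilibria of every size.

\subsection{Necessary conditions}

\begin{definition}[Subequilibrium]
An \emph{$n$-step subequilibrium} $(M_i,y_i)_{i=1}^n$ consists of a partition of $M$ into non-empty cells $M_1,\dots,M_n$ and actions $y_1<\dots<y_n$ such that, for every $i$,
\begin{itemize}
\item[(S)] $V_m(y_i)\ge V_m(y_j)$ for all $m\in M_i$ and all $j$;
\item[(R)] $y_i\le a(M_i)$.
\end{itemize}
It is \emph{exact} if (R) holds with equality for every $i$.
\end{definition}

In words, the sender is content with her action under every model, and the receiver would revise his actions only upward. Exact subequilibria will turn out to be the equilibrium outcomes.

\begin{lemma}[Ordering Lemma]\label{lem:order}
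The partition of a subequilibrium is consecutive. Moreover, if $i<j$, then $a(M_i)<y_j$, and $a(M_i)\le x_{m'}$ for every $m'\in M_j$.
\end{lemma}

\subsection{Equilibria}

We can now state Theorem~1 of B\&F, together with the existence of reduced equilibria on which its statement relies.

\begin{theorem}\label{thm:main}
There is an integer $N=N(h,b)\ge1$ such that an $n$-step equilibrium exists if and only if $1\le n\le N$. Every $n$-step equilibrium shares its outcome with a reduced equilibrium. Any such reduced equilibrium $(\sigma,\rho)$ is characterized by a consecutive partition $\{M_1,\dots,M_n\}$ of $M$ and distinct reports $r_1,\dots,r_n$ such that, for every $i$,
\begin{enumerate}[(i)]
\item $\sigma(m)=r_i$ for all $m\in M_i$;
\item $\rho(r_i)=\argmax_y U_{M_i,h}(y)$;
\item $r_i\in\argmax_r U_{m,h}(\rho(r),b)$ for all $m\in M_i$.
\end{enumerate}
\end{theorem}

The existence part rests on the following lemma. It says that the receiver's replies to the lowest $n$ cells of a subequilibrium are themselves the actions of a subequilibrium.

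\begin{lemma}[Raising Lemma]\label{lem:raise}
Let $(M_i,y_i)_{i=1}^k$ be a subequilibrium and let $1\le n\le k$. Then there are cells $M_1',\dots,M_n'$ such that $(M_i',a(M_i))_{i=1}^n$ is a subequilibrium.
\end{lemma}

The new cells are obtained by letting the sender pick her favorite among the new actions, with ties broken downward. Because the actions have risen, no model moves to a higher cell. Cell $i$ therefore loses only models with bliss points below $a(M_i)$ and gains only models with bliss points at least $a(M_i)$. By hedging, the cell survives and the receiver's reply to it does not fall. If we start from an $n$-step subequilibrium that maximizes $\sum_i a(M_i)$, his replies cannot rise either, and we have found an equilibrium.

\begin{example}
Apply Lemma~\ref{lem:raise} with $n=2$ to the $5$-step equilibrium of Section~\ref{sec:example}, and then twice more. Each row below is a subequilibrium, and its replies are the actions of the next row.
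\begin{center}
\begin{tabular}{cccc}
actions $(y_1,y_2)$ & cell $M_1$ & cell $M_2$ & replies $(a(M_1),a(M_2))$\\ \hline
$(1/3,\,1/2)$ & $x_m=1/3$ & $x_m\ge1/2$ & $(1/3,\,3/4)$\\
$(1/3,\,3/4)$ & $x_m\le1/2$ & $x_m\ge3/5$ & $(1/2,\,3/4)$\\
$(1/2,\,3/4)$ & $x_m\le1/2$ & $x_m\ge3/5$ & $(1/2,\,3/4)$
\end{tabular}
\end{center}
The last row is exact and describes a $2$-step equilibrium. No equilibrium with three or four steps was needed on the way.
\end{example}

\section{Conclusion}\label{sec:conclusion}

We have derived B\&F's characterization from one property of subequilibria: they are preserved when the actions are raised to the receiver's best replies, any number of top actions is dropped, and the sender chooses again.

\paragraph{Modeling assumptions.}
The proof uses somewhat less than B\&F assume. It does not invoke their assumption that both agents order the bliss points consistently. Concavity enters only through $V_m$ being strictly increasing up to $s_m$ and strictly decreasing afterward. The bias enters only through the conclusion $x_m<z$ in \eqref{eq:bias}, for which $x_m\le s_m$ suffices.

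\paragraph{Outlook.}
The common direction of the bias is what keeps the cells from emptying in Lemma~\ref{lem:raise}. Our argument therefore does not cover a sender who is biased upward under some models and downward under others.

\begin{thebibliography}{9}
\setlength{\itemsep}{0pt}

\bibitem[Bauch and Foerster(2024)]{BF}
Bauch, G. and M. Foerster (2024). Strategic communication of narratives. arXiv:2410.23259. We refer to the revised version.

\bibitem[Crawford and Sobel(1982)]{CS}
Crawford, V.~P. and J. Sobel (1982). Strategic information transmission. \emph{Econometrica} 50(6), 1431--1451.

\bibitem[Frug(2016)]{Frug}
Frug, A. (2016). A note on optimal cheap talk equilibria in a discrete state space. \emph{Games and Economic Behavior} 99, 180--185.

\bibitem[Gordon(2010)]{Gordon}
Gordon, S. (2010). On infinite cheap talk equilibria. Working paper.

\bibitem[Gordon et~al.(2024)]{GKLOS}
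Gordon, S., N. Kartik, M.~P.-Y. Lo, W. Olszewski, and J. Sobel (2024). Effective communication in cheap-talk games. Working paper, hal-04743271.

\bibitem[Schwartzstein and Sunderam(2021)]{SS}
Schwartzstein, J. and A. Sunderam (2021). Using models to persuade. \emph{American Economic Review} 111(1), 276--323.

\bibitem[S\'emirat and Forges(2025)]{SF}
S\'emirat, S. and F. Forges (2025). Converging better response dynamics in sender-receiver games. \emph{Mathematics of Operations Research}, doi:10.1287/moor.2024.0535.

\bibitem[Tarski(1955)]{Tarski}
Tarski, A. (1955). A lattice-theoretical fixpoint theorem and its applications. \emph{Pacific Journal of Mathematics} 5(2), 285--309.

\end{thebibliography}

\appendix
\section{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:order}]
Let $i<j$, $m\in M_i$, and $m'\in M_j$. By (S), $V_m(y_i)\ge V_m(y_j)$ and $V_{m'}(y_j)\ge V_{m'}(y_i)$. Hence $x_m\le x_{m'}$ by single crossing, and $x_m<y_j$ by \eqref{eq:bias}. Both bounds pass to $a(M_i)$, since $a(M_i)\le\max_{m\in M_i}x_m$ by \eqref{eq:hedge}.
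\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:raise}]
Write $z_i:=a(M_i)$. By (R) and Lemma~\ref{lem:order},
\[
y_1\le z_1<y_2\le z_2<\dots<y_k\le z_k.
\]
For $i\le n$, let $M_i'$ be the set of models $m$ for which $z_i$ is the smallest maximizer of $V_m$ on $\{z_1,\dots,z_n\}$. These sets are disjoint, cover $M$, and satisfy (S) for the actions $z_1,\dots,z_n$. We must show that $M_i'\ne\emptyset$ and $a(M_i')\ge z_i$.

No model moves to a higher cell. Indeed, let $m\in M_i$ and $i<j\le n$, so that $V_m(y_i)\ge V_m(y_j)$. Since $z_i\in[y_i,y_j]$, and since $s_m<y_j\le z_j$ by \eqref{eq:bias}, concavity gives $V_m(z_i)\ge V_m(y_j)\ge V_m(z_j)$. Thus $m\notin M_j'$.

Now fix $i\le n$. A model $m\in M_i\setminus M_i'$ has moved to a lower cell. It weakly prefers a lower action to $z_i$, so $x_m<z_i$ by \eqref{eq:bias}. A model $m\in M_i'\setminus M_i$ has come from a higher cell, so $x_m\ge z_i$ by Lemma~\ref{lem:order}.

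Put $C:=M_i\cap M_i'$. The set $M_i$ consists of $C$ and singletons with actions strictly below $z_i=a(M_i)$, so \eqref{eq:hedge} forces $C\ne\emptyset$ and $a(C)\ge z_i$. The set $M_i'$ consists of $C$ and singletons with actions at least $z_i$. It is therefore non-empty, and $a(M_i')\ge z_i$ by \eqref{eq:hedge}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Characterization.} Take an equilibrium with induced actions $y_1<\dots<y_n$, and let $M_i$ be the set of models that induce $y_i$. The sender's optimality gives (S). Grouping the models in $M_i$ by their reports partitions $M_i$ into sets $S$ with $a(S)=y_i$, so $a(M_i)=y_i$ by \eqref{eq:hedge}. Thus $(M_i,y_i)_{i=1}^n$ is an exact subequilibrium, and its partition is consecutive by Lemma~\ref{lem:order}.

Conversely, given an exact subequilibrium, choose distinct reports $r_1,\dots,r_n$. Set $\sigma=r_i$ on $M_i$, $\rho(r_i)=y_i$, and $\rho=y_1$ elsewhere. By (S) and exactness, this is a reduced $n$-step equilibrium that induces $y_i$ on $M_i$. Every reduced equilibrium with this outcome uses one report per cell and different reports for different cells. This is (i), and given (i), statements (ii) and (iii) are precisely the equilibrium conditions.

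\emph{Existence.} The pair $(M,a(M))$ is a $1$-step subequilibrium, and no subequilibrium has more than $\#M$ steps. Let $N$ be the largest number of steps of a subequilibrium. By the first paragraph, no equilibrium has more than $N$ steps.

Let $1\le n\le N$. By Lemma~\ref{lem:raise}, $n$-step subequilibria exist. As $M$ has finitely many partitions, we can choose one, $(M_i,y_i)_{i=1}^n$, that maximizes $\sum_i a(M_i)$. Lemma~\ref{lem:raise} with $k=n$ yields a subequilibrium $(M_i',a(M_i))_{i=1}^n$, for which (R) reads $a(M_i)\le a(M_i')$ for all $i$. By maximality, all these inequalities are equalities. This subequilibrium is therefore exact and gives an $n$-step equilibrium.
\end{proof}

\end{document}
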